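\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\pp}{\operatorname{p}}
\newcommand{\rr}{\operatorname{r}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\numberwithin{equation}{section}

\title[The number of parameters of polynomial and regular images]{On the number of parameters and the closures\\ of polynomial and regular images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset\R^m$ be a $d$-dimensional set that is the image of some Euclidean space under a polynomial (resp. regular) map. We prove that $S$, its closure, and every semialgebraic set between the two are polynomial (resp. regular) images of $\R^{d+1}$. The bound $d+1$ is optimal for every $d\geq1$. In particular, the invariants of Fernando and Gamboa never satisfy $\dim S<\rr(S)<\pp(S)<+\infty$, and we list all the values that they take. We also prove that a $d$-dimensional polynomial or regular image of a closed ball is an image, of the same kind, of the closed ball of dimension $d$.
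\end{abstract}

\maketitle

\section*{Introduction}

A \emph{regular map} $f:\R^N\to\R^m$ is a map of the form $(f_1/f_0,\ldots,f_m/f_0)$, where the $f_i$ are real polynomials and $f_0$ has no real zeros. It is a \emph{polynomial map} if one can take $f_0=1$. The image of such a map is a semialgebraic set, that is, it can be described by finitely many polynomial equations and inequalities. To measure how many parameters are needed to represent a semialgebraic set $S\subset\R^m$ in this way, Fernando and Gamboa \cite{fg2} considered the invariants
\begin{align*}
\pp(S)&:=\inf\{n\geq1:\ S\text{ is a polynomial image of }\R^n\},\\
\rr(S)&:=\inf\{n\geq1:\ S\text{ is a regular image of }\R^n\},
\end{align*}
with $\inf\varnothing=+\infty$. One has $\dim S\leq\rr(S)\leq\pp(S)$, and each of the two inequalities can be strict. This leaves the problem of how far a finite value can be from the dimension. Its first instance is the following question (see \cite{fg2,f1}):
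\begin{center}
\emph{Is there a semialgebraic set with $\dim S<\rr(S)<\pp(S)<+\infty$?}
\end{center}
The earlier results closest to this problem are of three types.

\noindent{\em Dimension one.} Fernando \cite{f1} described the one-dimensional polynomial and regular images and computed their invariants. Only the values $1$, $2$ and $+\infty$ occur, so the answer is negative for curves.

\noindent{\em Particular families.} In higher dimension the invariants are known for sets that admit a specific construction. Among them are orthants and complements of finite sets \cite{fg1}, and convex polyhedra and their complements \cite{fgu,fu1}. Fernando and Ueno \cite[\S7]{fu1} showed that the complement of a closed ball of $\R^d$, $d\geq2$, has $\pp=d+1$. For polynomial images of closed balls see \cite{kps,fu2}.

\noindent{\em Other classes of maps.} For Nash maps, $d$ parameters suffice to represent a $d$-dimensional image \cite{f2,cf}. Over an algebraically closed field, Kusakabe \cite{k} proved that a smooth subelliptic variety of dimension $d$ is an image of the affine space of dimension $d+1$; see also \cite{a}. Neither result controls the real points of a polynomial map.

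As far as we know, no bound for the finite values of $\pp$ and $\rr$ was available for general sets of a given dimension $d\geq2$. Our main result gives the optimal bound. It also shows that the limit points missed by a parametrization can be added at will.

\begin{mthm}\label{main}
Let $S\subset\R^m$ be a polynomial (resp. regular) image of some $\R^N$ and let $d:=\dim S$. Then every semialgebraic set $T$ with $S\subset T\subset\ol{S}$ is a polynomial (resp. regular) image of $\R^{d+1}$.
\end{mthm}

Here $\ol S$ is the Euclidean closure. Nothing is assumed about the codimension of $S$ or the rationality of its Zariski closure. If the source is the closed unit ball $\Bb_N\subset\R^N$, the extra parameter is not needed.

\begin{mthm}\label{ball}
Let $f:\R^N\to\R^m$ be a polynomial (resp. regular) map and suppose that $S:=f(\Bb_N)$ has dimension $d\geq1$. Then $S$ is the image of $\Bb_d$ under a polynomial (resp. regular) map $\R^d\to\R^m$.
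\end{mthm}

By Theorem \ref{main}, both invariants of a $d$-dimensional set lie in $\{d,d+1,+\infty\}$. Thus the question above has a negative answer in every dimension. Six pairs of values remain, and for $d\geq2$ all of them occur:

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
&$\pp=d$&$\pp=d+1$&$\pp=+\infty$\\
\hline
$\rr=d$&$\R^d$&$\R^d\setminus\Bb_d$&$\sigma(\R^d)$\\
\hline
$\rr=d+1$&---&$\Omega_d$&$\sigma(\Omega_d)$\\
\hline
$\rr=+\infty$&---&---&any disconnected set\\
\hline
\end{tabular}
\end{center}

\noindent In this table $\sigma$ is the inverse of the stereographic projection and $\Omega_d\subset\R^d$ is an open set defined in Section \ref{s5}. We do not give a criterion that decides between $d$ and $d+1$ for an arbitrary set, and we do not estimate the degrees of our maps.

The proofs interpolate a polynomial map along several hypersurfaces. This requires hypersurfaces that are disjoint, and data that have no poles, even at complex points. Both conditions can be achieved by pulling back along suitable birational polynomial maps. Several ingredients have antecedents. Dominant maps that avoid a set of codimension two appear in \cite{w}, and local models of varieties as affine hypersurfaces in \cite{j}. Maps that act along parallel lines, and the contraction of a hyperplane to a point, are used in \cite[\S2]{fu1} to prescribe an image. The description of limit points by Laurent arcs is familiar from the theory of border rank \cite{ll}. Lemma \ref{chart} combines a weak form of Gabber's presentation lemma (see \cite{chk}) with a variant of Tougeron's implicit function theorem \cite{t}. We prove each of these tools in the form that we need.

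The plan of the article is this. Section \ref{s1} contains the conventions and the maps that avoid a set of codimension two. In Section \ref{s2} we cover the points of a $d$-dimensional variety using $d+1$ parameters, which gives Theorem \ref{main} for $T=S$. In Section \ref{s3} we add limit points and finish its proof. Theorem \ref{ball} is proved in Section \ref{s4}. Finally, in Section \ref{s5} we justify the table and apply Theorem \ref{main} to tensors of bounded border rank.

\section{Preliminaries on subsets of codimension two}\label{s1}

In this section and the next one, $k$ is a field of characteristic zero. An \emph{affine variety} is a reduced affine $k$-scheme of finite type, possibly reducible, and $\A^n$ is the affine space over $k$. We write $Z(P)\subset\A^n$ for the variety of zeros of a polynomial $P$, and $V(L)$ for the set of points of $V$ with coordinates in a field $L\supset k$. The empty set has dimension $-\infty$. A polynomial map \emph{avoids} a subvariety $W$ if the preimage of $W$ has no points over the algebraic closure of $k$.

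We use freely the basic properties of semialgebraic sets \cite[Ch.~2 and 5]{bcr}. In particular, a semialgebraic surjection has a semialgebraic section, and a semialgebraic set has the same dimension as its closure and its Zariski closure.

\begin{lem}\label{avoid}
Let $W\subset\A^n$ be a closed subvariety with $\dim W\leq n-2$ and let $p\in k^n\setminus W(k)$. Then there is a birational polynomial map $\tau:\A^n\to\A^n$ that avoids $W$, satisfies $\tau(0)=p$ and has invertible differential at $0$.
\end{lem}
\begin{proof}
We argue by induction on $n$. If $n\leq1$, then $W=\varnothing$ and a translation works. Let $n\geq2$. The lines that join $p$ to the projective closure of $W$ fill a set of dimension $\leq n-1$. Hence some $k$-line through $p$ misses this closure. Choose affine coordinates $x=(x',x_n)$ in which $p=0$ and this line is $\{x'=0\}$. The projection $x\mapsto x'$ is then finite on $W$, so the image of $W$ is closed, and it does not contain $0$. Thus there is $h\in k[x']$ that vanishes on $W$ and has $h(0)=1$.

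Pick $c\in k$ such that no irreducible component of $W$ lies in $\{x_n=c\}$. The variety $W_c:=\{x':(x',c)\in W\}\subset\A^{n-1}$ has dimension $\leq n-3$ and does not contain $0$. Let $\tau'$ be the map given by the induction hypothesis for $W_c$ and $0$, and define
$$
\tau(x',x_n):=\big(\tau'(x'),\ c+h(\tau'(x'))(x_n-c)\big).
$$
This map is birational, fixes $0$ and has invertible differential there. If $\tau(x)\in W$, then $h(\tau'(x'))=0$, so $\tau(x)=(\tau'(x'),c)$. Hence $\tau'(x')\in W_c$, which is impossible.
\end{proof}

\section{Covering a variety with one extra parameter}\label{s2}

This section is devoted to the following result, in which the variety may be singular and need not be unirational.

\begin{thm}\label{cover}
Let $V\subset\A^N$ be a closed subvariety of dimension $\leq d$. Then there is a polynomial map $g:\A^{d+1}\to\A^N$, defined over $k$, such that $V(L)\subset g(L^{d+1})$ for every field $L\supset k$.
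\end{thm}

We first cover most of $V$ by a hypersurface that leaves a whole hyperplane free.

\begin{lem}\label{hyp}
Let $V$ be an affine variety of dimension $\leq d$, where $d\geq0$. Then there are a polynomial $P\in k[x_1,\ldots,x_{d+1}]$ with $P\equiv1\pmod{x_1}$, a morphism $\psi:Z(P)\to V$ and a closed subvariety $V_1\subset V$ of dimension $<d$ such that
$$
V(L)\setminus V_1(L)\subset\psi(Z(P)(L))\quad\text{for every field }L\supset k.
$$
\end{lem}
\begin{proof}
The components of dimension $<d$ can be put into $V_1$. If there are no others, take $P=1$. So we assume that $V$ has pure dimension $d$. Write $x':=(x_1,\ldots,x_d)$ and $y:=x_{d+1}$.

By Noether normalization there is a finite morphism $V\to\A^d$, and every component of $V$ dominates $\A^d$. The generic fibre is given by a finite product of finite separable extensions of the infinite field $k(x')$. This algebra has a primitive element, so it is isomorphic to $k(x')[y]/(P_0)$ with $P_0$ squarefree. We take $P_0\in k[x'][y]$ with coprime coefficients. Clearing denominators, we find a nonzero $b\in k[x']$ and an isomorphism over $\A^d$
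\begin{equation}\label{iso}
Z(P_0)\cap\{b\neq0\}\ \cong\ V\cap\{b\neq0\}.
\end{equation}
The polynomials $P_0$ and $b$ are coprime, so $W:=Z(P_0)\cap Z(b)\subset\A^{d+1}$ has dimension $\leq d-1$.

Choose $c\in k$ such that $W_c:=\{x':(x',c)\in W\}$ has dimension $\leq d-2$. By Lemma \ref{avoid}, some birational polynomial map $\tau:\A^d\to\A^d$ avoids $W_c$. As in the proof of that lemma, the map
$$
\theta_0(x',y):=\big(\tau(x'),\ c+b(\tau(x'))y\big)
$$
avoids $W$. Since $\theta_0$ is dominant, there is $a\in k^{d+1}$ with $P_0(\theta_0(a))\neq0$. Set
$$
\theta(x):=\theta_0\big(a+(x_1,x_1x_2,\ldots,x_1x_{d+1})\big),\qquad P:=\frac{P_0\circ\theta}{P_0(\theta_0(a))}.
$$
Then $P\equiv1\pmod{x_1}$. Moreover, $\theta$ maps $Z(P)$ into $Z(P_0)\setminus W$, which is the left-hand side of \eqref{iso}. This defines $\psi$.

Finally, $\theta$ has the form $(\theta'(x'),\alpha(x')+\beta(x')y)$, with $\theta'$ birational and $\beta\neq0$. The denominators of its rational inverse therefore involve only $x'$. So there is a nonzero $b'\in k[x']$ such that $\theta$ has a right inverse that is a morphism on $\{b'\neq0\}\times\A^1$. It follows that $\psi$ has a section outside $V_1:=V\cap\{bb'=0\}$. Since every component of $V$ dominates $\A^d$, we have $\dim V_1<d$.
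\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
We use induction on $d\geq-1$. If $d=-1$, then $V$ is empty and any $g$ works. For $d\geq0$, let $P,\psi,V_1$ be as in Lemma \ref{hyp}, and extend $\psi$ to a polynomial map $\Psi:\A^{d+1}\to\A^N$. Let $g_1:\A^d\to\A^N$ be given by the induction hypothesis for $V_1$, and define
$$
g(x):=(1-P(x))\Psi(x)+P(x)\,g_1(x_2,\ldots,x_{d+1}).
$$
This map agrees with $\psi$ on $Z(P)$ and with $g_1$ on $\{x_1=0\}$. Hence $g(L^{d+1})$ contains both $V(L)\setminus V_1(L)$ and $V_1(L)$.
\end{proof}

\begin{cor}\label{reduce}
Let $f:\R^N\to\R^m$ be a semialgebraic map whose image $S$ has dimension $d$. Then there is a polynomial map $g:\R^{d+1}\to\R^N$ such that $(f\circ g)(\R^{d+1})=S$.
\end{cor}
\begin{proof}
The image of a semialgebraic section $S\to\R^N$ of $f$ has dimension $d$. Its Zariski closure $V$ has dimension $d$ and satisfies $f(V(\R))=S$. Apply Theorem \ref{cover} with $k=L=\R$.
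\end{proof}

If the number of variables is not restricted, a single hypersurface is enough to cover a variety. We need this in the next section.

\begin{lem}\label{onehyp}
For every affine variety $B$ there are an integer $n$, a nonzero polynomial $P\in k[x_1,\ldots,x_n]$ and a morphism $\psi:Z(P)\to B$ that is surjective on $k$-points.
\end{lem}
\begin{proof}
If $B$ is empty, take $P=1$. Otherwise, apply Lemma \ref{hyp} with $d=\dim B$ to obtain a polynomial $P_0(x_1,w)$, where $w=(x_2,\ldots,x_{d+1})$, a morphism $\psi_0$ and a subvariety $B_1$. By induction on the dimension, the present lemma gives $P_1(z)$ and $\psi_1$ for $B_1$. With a new variable $u$, put
$$
P(z,u,w):=P_1(z)\cdot P_0(uP_1(z),w).
$$
The second factor is congruent to $1$ modulo the first. So $P\neq0$, and $Z(P)$ is the disjoint union of the zero sets of the two factors. Define $\psi$ as $\psi_1(z)$ on the first one and as $\psi_0(uP_1(z),w)$ on the second. The first part covers $B_1(k)$. Since $P_1$ is nonzero at some $k$-point, $(uP_1(z),w)$ takes every value in $k^{d+1}$. Hence the second part covers $B(k)\setminus B_1(k)$.
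\end{proof}

\section{Adding limit points to an image}\label{s3}

From now on $k=\R$. In this section we complete the proof of Theorem \ref{main}. What remains is the following statement.

\begin{thm}\label{closure}
Let $f:\R^N\to\R^m$ be a polynomial (resp. regular) map with image $S$, and let $T$ be a semialgebraic set with $S\subset T\subset\ol S$. Then $T$ is a polynomial (resp. regular) image of some $\R^n$.
\end{thm}

Write $f=(f_1/f_0,\ldots,f_m/f_0)$, with $f_0=1$ in the polynomial case, and let $\nu\geq1$ bound the degrees of $f_0,\ldots,f_m$. For $s\geq1$ and $a=(a_{-s},\ldots,a_s)\in(\R^N)^{2s+1}$, consider the arc $\gamma_a(t):=\sum_{|j|\leq s}a_jt^j$. We expand
$$
f_i(\gamma_a(t))=\sum_{|j|\leq s\nu}c_{ij}(a)t^j\qquad(0\leq i\leq m),
$$
where the $c_{ij}$ are polynomials. For $|e|\leq s\nu$ define
\begin{align*}
A_{s,e}&:=\{a:\ c_{0e}(a)\neq0\ \text{ and }\ c_{ij}(a)=0\text{ for all $i$ and all $j<e$}\},\\
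\lambda_e(a)&:=\big(c_{1e}(a)/c_{0e}(a),\ldots,c_{me}(a)/c_{0e}(a)\big)\qquad(a\in A_{s,e}).
\end{align*}
Thus $\lambda_e(a)=\lim_{t\to0}f(\gamma_a(t))$. The sets $L_s:=\bigcup_e\lambda_e(A_{s,e})$ are semialgebraic and increase with $s$. In the polynomial case, $A_{s,e}$ is empty for $e\neq0$.

\begin{lem}[Arcs of bounded length]\label{arcs}
There is $s\geq1$ such that $\ol S\subset L_s$.
\end{lem}
\begin{proof}
Suppose not. By the compactness theorem of first-order logic, there are a real closed field ${\rm R}\supset\R$ and a point $y$ in the closure of $f({\rm R}^N)$ that satisfies none of the formulas defining the sets $L_s$.

The field of Puiseux series in $t$ over ${\rm R}$, with $t$ positive and infinitesimal, is real closed. By Tarski's transfer principle there is an $N$-tuple $\alpha$ of such series with $\|f(\alpha)-y\|^2<t$, and $f_0(\alpha)\neq0$. After replacing $t$ by a power of $t$, the entries of $\alpha$ are Laurent series. Let $e$ be the order of $f_0(\alpha)$. For $i\geq1$, the series $f_i(\alpha)-y_if_0(\alpha)$ has order $>e$.

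For large $s$, deleting the terms of degree $>s$ from $\alpha$ gives an arc $\gamma_a$, and does not change the terms of degree $\leq e$ in any $f_i(\alpha)$. Over ${\rm R}$ we then have $a\in A_{s,e}$ and $\lambda_e(a)=y$, a contradiction.
\end{proof}

We fix such an $s$ and let $I:=\{e:A_{s,e}\neq\varnothing\}$.

\begin{lem}\label{family}
There are a smooth affine $\R$-variety $B$, which is a disjoint union of open and closed subvarieties $B_e$ for $e\in I$, and a morphism $\beta:B\to\A^{N(2s+1)}$ such that:
\begin{itemize}
\item[(i)] $c_{ij}\circ\beta$ vanishes identically on $B_e$ for all $i$ and all $j<e$;
\item[(ii)] $\beta(B_e(\R))\subset A_{s,e}$ and $\bigcup_{e\in I}\lambda_e(\beta(B_e(\R)))=T$.
\end{itemize}
\end{lem}
\begin{proof}
Let $M_e:=\{a\in A_{s,e}:\lambda_e(a)\in T\}$. By Lemma \ref{arcs}, the union of the sets $\lambda_e(M_e)$ is $T$. Write $M_e$ as a finite union of sets
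$$
\{p_1=\cdots=p_u=0,\ q_1>0,\ldots,q_v>0\},
$$
each time including the $c_{ij}$ with $j<e$ among the equations. Such a set is the projection of the set of real points of the affine variety
$$
\{(a,z):\ p_1(a)=\cdots=p_u(a)=0,\ q_1(a)z_1^2=\cdots=q_v(a)z_v^2=1\}.
$$
By generic smoothness and noetherian induction, each of these varieties can be partitioned into finitely many smooth affine locally closed subvarieties. Let $B_e$ be the disjoint union of all the pieces obtained from $M_e$, and let $\beta(a,z):=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
By Lemma \ref{onehyp} there are a nonzero $P\in\R[x]=\R[x_1,\ldots,x_n]$ and a morphism $\psi:Z(P)\to B$ that is surjective on real points. Put $\kappa:=2s\nu+1$. The variety $Z(P)$ is defined by a nilpotent ideal in the affine scheme $Y:=\operatorname{Spec}\R[x]/(P^\kappa)$. Since $B$ is smooth, the infinitesimal lifting property extends $\psi$ to a morphism $\widetilde\psi:Y\to B$. Let $a:\A^n\to\A^{N(2s+1)}$ be a polynomial map whose restriction to $Y$ is $\beta\circ\widetilde\psi$. We use $P$ itself as the parameter of the arc, and consider the rational maps
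$$
g(x):=\gamma_{a(x)}(P(x)),\qquad F:=f\circ g.
$$
At a real point with $P\neq0$ the map $F$ is defined, and its value lies in $S\subset T$. Moreover,
\begin{equation}\label{expand}
f_i\circ g=\sum_{|j|\leq s\nu}(c_{ij}\circ a)P^j.
\end{equation}

Let $x_0\in Z(P)(\R)$, with $\psi(x_0)\in B_e$, and let $\Oo$ be the local ring of $\A^n$ at $x_0$. Near $x_0$ the morphism $\widetilde\psi$ takes values in $B_e$. So Lemma \ref{family}(i) gives $c_{ij}\circ a\in P^\kappa\Oo$ for $j<e$. Since $\kappa+j\geq s\nu+1\geq e+1$, equality \eqref{expand} becomes
$$
f_i\circ g=P^e\,(c_{ie}\circ a+Pu_i)\qquad\text{with }u_i\in\Oo.
$$
As $a(x_0)=\beta(\psi(x_0))\in A_{s,e}$, the element $c_{0e}\circ a+Pu_0$ is a unit of $\Oo$. Therefore $F$ is defined at $x_0$, and
$$
F(x_0)=\lambda_e(\beta(\psi(x_0))).
$$
By Lemma \ref{family}(ii) and the surjectivity of $\psi$, these values fill $T$.

We have shown that $F$ is defined at all real points and that $F(\R^n)=T$. The denominators of its components, written in lowest terms, have no real zeros, so $F$ is regular. If $f$ is polynomial, then $I=\{0\}$. In that case $P^\kappa$ divides $c_{ij}\circ a$ in $\R[x]$ for every $j<0$, and \eqref{expand} shows that $F$ is polynomial.
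\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{closure}, $T$ is the image of a polynomial (resp. regular) map $F:\R^n\to\R^m$. As $\dim T=d$, Corollary \ref{reduce} gives a polynomial map $g:\R^{d+1}\to\R^n$ such that $F\circ g$ has image $T$. This composition is polynomial (resp. regular).
\end{proof}

\section{Images of a closed ball}\label{s4}

We now prove Theorem \ref{ball}. With only $d$ parameters we cannot, in general, cover a section of $f$ exactly. We shall follow a section exactly along certain hypersurfaces and approximately elsewhere.

\subsection{Initial reductions}
The polynomial map $x\mapsto\frac12(3-\|x\|^2)x$ sends both $\Bb_N$ and $2\Bb_N$ onto $\Bb_N$. After composing $f$ with it, we may assume that
$$
f(\Bb_N)=f(2\Bb_N)=S.
$$
The Zariski closure $Z$ of $S$ is irreducible of dimension $d$. The map $f$ has rank $d$ on a dense open set, so each nonempty open subset of $S$ has dimension $d$.

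Take the Zariski closure of the image of a semialgebraic section $S\to\Bb_N$ of $f$. Let $V$ be the union of those of its irreducible components that dominate $Z$; they have dimension $d$. By \cite{h} there is a proper birational morphism $\varphi:X\to V$ with $X$ smooth. The set
$$
C:=\{p\in X(\R):\ \|\varphi(p)\|\leq1\}
$$
is compact, and $f(\varphi(C))$ contains all of $S$ except possibly a set of dimension $<d$. Being closed and dense in $S$, it satisfies
\begin{equation}\label{onto}
f(\varphi(C))=S.
\end{equation}

Reorder the coordinates of $\R^m$ so that $y_1,\ldots,y_d$ are algebraically independent on $Z$, and put $\ell(y):=(y_1,\ldots,y_d)$. For $i>d$, let $q_i(y_1,\ldots,y_d,y_i)$ be an irreducible polynomial that vanishes on $Z$. Then $\Delta:=\prod_{i>d}\partial q_i/\partial y_i$ does not vanish identically on $Z$. There is $c>0$ such that
\begin{equation}\label{sep}
y,y'\in S,\quad\ell(y)=\ell(y'),\quad y\neq y'\quad\Longrightarrow\quad\|y-y'\|\geq c\,|\Delta(y)|.
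\end{equation}
Indeed, if $y_i\neq y_i'$, then Taylor's formula for $q_i$ bounds $|\partial q_i/\partial y_i(y)|$ by a constant times $|y_i-y_i'|$. The other factors of $\Delta$ are bounded on the compact set $S$.

\subsection{Local polynomial models}

\begin{lem}\label{chart}
Let $p\in C$. There are closed balls $D'\subsetneq D\subsetneq D''$ of $\R^d$, centred at $0$ and of positive radii, and an analytic diffeomorphism $\xi$ from a neighbourhood of $D''$ onto an open subset of $X(\R)$, with $\xi(0)=p$, for which the following holds. For some nonzero polynomial $Q$, some polynomial map $g:\R^d\to\R^N$ and some $\veps>0$, the map $\Phi:=\varphi\circ\xi$ satisfies:
\begin{itemize}
\item[(i)] $\|\Phi\|<2$ on $D''$, and $\Phi=g+Qv$ with $v$ continuous on $D''$.
\item[(ii)] If $G:D\to2\Bb_N$ is continuous and $\|G-\Phi\|\leq\veps|Q|$ on $D$, then $f(\Phi(D'))\subset f(G(D))$.
\end{itemize}
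\end{lem}
\begin{proof}
Let $\Oo'$ be the local ring of $X$ at $p$. Let $J\in\Oo'$ be the Jacobian of $\ell\circ f\circ\varphi$ with respect to a regular system of parameters. Each component of $X$ dominates $Z$, so $J$ and $\Delta\circ f\circ\varphi$ are nonzero. Choose a nonzero common multiple $E\in\Oo'$ of them, with $E(p)=0$.

\vspace{1mm}
\noindent{\bf Step 1.} \emph{Presentation of $\Oo'/(E^2)$.} Take an irreducible affine neighbourhood of $p$ on which $E$ is defined, and embed it as a closed subvariety of some $\A^M$ with $p=0$. Let $Y$ be its subscheme $\{E^2=0\}$, which has dimension $d-1$. The lines joining $p$ to the other points of the projective closure of $Y$ form a subset of $\PP^{M-1}$ of dimension $\leq d-1$. A general linear subspace of codimension $d$ misses this subset. Hence a general real linear map $\pi:\A^M\to\A^d$ is finite on $Y$, has $p$ as the only point of $Y$ over $0$, and is bijective on $T_pX$.

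Let $\Oo$ be the local ring of $\A^d$ at $0$. Then $\pi$ identifies the completions of $\Oo$ and $\Oo'$, and $\Oo'/(E^2)$ is a finite $\Oo$-module. By Nakayama's lemma, $\Oo\to\Oo'/(E^2)$ is surjective. Its kernel generates the principal ideal $(E^2)$ in the common completion, so the kernel is itself principal. Let $P$ be a generator. By faithful flatness, $P\circ\pi$ and $E^2$ differ by a unit of $\Oo'$. We may take for $P$ a polynomial all of whose irreducible factors vanish at $0$.

\vspace{1mm}
\noindent{\bf Step 2.} \emph{Removal of denominators.} By Step 1 there are a polynomial map $g_0:\A^d\to\A^N$ and a polynomial $b$, with $b(0)\neq0$, such that $\varphi\equiv(g_0/b)\circ\pi$ modulo $E^2$. The polynomials $P$ and $b$ are coprime. Apply Lemma \ref{avoid} to $Z(P)\cap Z(b)$ and the point $0$. It gives a map $\tau$ such that $Q:=P\circ\tau$ and $b\circ\tau$ have no common complex zeros. By the Nullstellensatz there is a real polynomial $b_1$ with $b_1\cdot(b\circ\tau)\equiv1\pmod Q$.

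Put $g:=b_1\cdot(g_0\circ\tau)$ and $\xi:=\pi^{-1}\circ\tau$, where $\pi^{-1}$ is the local analytic inverse of $\pi|_{X(\R)}$ at $p$. As analytic germs at $0$, the map $\Phi-g$ is divisible by $Q$, and $Q$ is a unit times $(E\circ\xi)^2$. Choose $D''$ so small that these relations, the divisibilities defining $E$ and the bound $\|\Phi\|<2$ hold near it. This gives (i). Choose any smaller balls $D'\subsetneq D$.

\vspace{1mm}
\noindent{\bf Step 3.} \emph{Proof of} (ii). Write $u:=f\circ\Phi$ and $\delta:=|E\circ\xi|$. The function $\delta$ is Lipschitz on $D''$ and positive on a dense subset. For some $c_1>0$ we have on $D''$
$$
|\det d(\ell\circ u)|\geq c_1\delta,\qquad|\Delta\circ u|\geq c_1\delta,\qquad c_1|Q|\leq\delta^2.
$$
Let $0<\eta<1$, put $\veps:=\eta^2$, and let $G$ be as in (ii). Fix $x\in D'$ with $\delta(x)>0$, and let $U$ be the closed ball of centre $x$ and radius $\eta\delta(x)$. The constants $\Lambda_i$ below, and the smallness conditions on $\eta$, do not depend on $x$ or $G$; the $\Lambda_i$ do not depend on $\eta$ either.

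For small $\eta$ we have $U\subset D$ and $\delta\leq2\delta(x)$ on $U$. The differential $A$ of $\ell\circ u$ at $x$ satisfies $\|A^{-1}\|\leq\Lambda_1/\delta(x)$. Since $f$ is Lipschitz on $2\Bb_N$, Taylor's formula gives, for $z\in U$,
$$
\ell(f(G(z)))-\ell(u(x))=A(z-x)+\rho(z),\qquad\|\rho(z)\|\leq\Lambda_2\eta^2\delta(x)^2.
$$
If $\Lambda_1\Lambda_2\eta\leq1$, the continuous map $z\mapsto x-A^{-1}\rho(z)$ sends $U$ into itself. By Brouwer's theorem it has a fixed point $z$, and then $\ell(f(G(z)))=\ell(u(x))$.

Both $f(G(z))$ and $u(x)$ lie in $S$, and their distance is at most $\Lambda_3\eta\delta(x)$. If $\Lambda_3\eta<cc_1$, then \eqref{sep} forces $f(G(z))=u(x)$. Thus the compact set $f(G(D))$ contains $u(x)$ for a dense set of points $x\in D'$. Hence it contains $u(D')$.
\end{proof}

\subsection{Gluing the local models}

\begin{proof}[Proof of Theorem \ref{ball}]
By \eqref{onto} and the compactness of $C$, Lemma \ref{chart} provides finitely many data $D_j',D_j,D_j'',\Phi_j,Q_j,g_j,v_j,\veps_j$, for $1\leq j\leq n$, such that
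$$
S=\bigcup_{j=1}^nf(\Phi_j(D_j')).
$$
We construct closed balls $U_j\subset\Int\Bb_d$ and polynomial maps $\theta_j:\R^d\to\R^d$ with the following properties, where $H_j:=Q_j\circ\theta_j$ and $K_j:=U_j\cup(\Bb_d\cap\{H_j=0\})$:
\begin{itemize}
\item[(a)] $\theta_j(\Bb_d)\subset D_j''$, and there is a continuous map $\zeta_j:D_j\to U_j$ such that $\theta_j\circ\zeta_j$ is the identity. In particular $H_j\neq0$.
\item[(b)] The compact sets $K_j$ are pairwise disjoint.
\item[(c)] The ideals $(H_j)$ of $\R[x_1,\ldots,x_d]$ are pairwise comaximal.
\end{itemize}

Suppose this has been done for all indices $i<j$. Put $H':=\prod_{i<j}H_i$ and $K':=\bigcup_{i<j}K_i$. The set $\Int\Bb_d\setminus K'$ is open and nonempty; choose a closed ball $U_j$ in it. Choose also $a\in\Int D_j''$ with $Q_j(a)\neq0$. Let $\alpha$ be an affine bijection that sends $U_j$ onto a ball centred at $0$ whose radius is strictly between those of $D_j$ and $D_j''$. Let $\chi:\R^d\to[0,1]$ be a smooth function that equals $1$ on $U_j$ and whose support is contained in $(\Int\Bb_d\setminus K')\cap\alpha^{-1}(\Int D_j'')$.

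The map $\vartheta:=a+\chi\cdot(\alpha-a)$ takes values in $\Int D_j''$. It equals $\alpha$ on $U_j$ and $a$ on $K'$. As $H'$ has no zeros on the support of $\chi$, the quotient $(\vartheta-a)/H'$ extends by zero to a smooth map. Approximate it in the $\mathcal C^1$ norm on $\Bb_d$ by a polynomial map $\omega$, and set
$$
\theta_j:=a+H'\omega.
$$
If the approximation is close enough, then $\theta_j(\Bb_d)\subset D_j''$, the restriction $\theta_j|_{U_j}$ is an embedding whose image contains $D_j$, and $H_j$ has no zeros on $K'$. This gives (a) and (b). Property (c) holds because $H_j\equiv Q_j(a)\pmod{H'}$.

By (c) and the Chinese remainder theorem, there is a polynomial map $G_0:\R^d\to\R^N$ with $G_0\equiv g_j\circ\theta_j\pmod{H_j}$ for all $j$. By (b), there are continuous functions $\chi_j:\Bb_d\to[0,1]$ with disjoint supports such that $\chi_j=1$ near $K_j$. The continuous map
$$
\Gamma:=\sum_{j=1}^n\chi_j\cdot(\Phi_j\circ\theta_j)
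$$
has norm $<2$ on $\Bb_d$. Near $K_j$ it equals $g_j\circ\theta_j+H_j\cdot(v_j\circ\theta_j)$. Hence, with $H:=\prod_jH_j$, the quotient $(\Gamma-G_0)/H$ extends to a continuous map $w$ on $\Bb_d$.

Given $\eta>0$, take a polynomial map $\widetilde w$ with $\|\widetilde w-w\|\leq\eta$ on $\Bb_d$, and define the polynomial map $G:=G_0+H\widetilde w$. Then
$$
\|G-\Gamma\|\leq\eta|H|\quad\text{on }\Bb_d.
$$
For small $\eta$ this gives $G(\Bb_d)\subset2\Bb_N$, so $f(G(\Bb_d))\subset S$. Moreover $\Gamma\circ\zeta_j=\Phi_j$ and $H_j\circ\zeta_j=Q_j$, while the other factors of $H$ are bounded on $\Bb_d$. So for small $\eta$ we also have
$$
\|G\circ\zeta_j-\Phi_j\|\leq\veps_j|Q_j|\quad\text{on }D_j\qquad(1\leq j\leq n).
$$
By Lemma \ref{chart}(ii), $f(G(\Bb_d))$ contains each set $f(\Phi_j(D_j'))$. We conclude that $(f\circ G)(\Bb_d)=S$.
\end{proof}

\section{Applications: Values of the invariants and border rank}\label{s5}

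We first check the table in the Introduction. It shows that the bound in Theorem \ref{main} is optimal, for both kinds of maps, when $d\geq2$. For $d=1$ the same is shown by the open half-line, which has $\rr=\pp=2$ \cite{f1}.

Let $d\geq2$ and fix an odd integer $e\geq d+1$. For $x\in\R^{d-1}$ put
$$
b(x):=1+x_1^e+\cdots+x_{d-1}^e,\qquad\mu(x):=-e\,b(x)\sqrt[e]{b(x)},
$$
and let $\Omega_d:=\{(x,z)\in\R^d:\ z>\mu(x)\}$.

\begin{prop}\label{omega}
We have $\rr(\Omega_d)=\pp(\Omega_d)=d+1$.
\end{prop}
\begin{proof}
For fixed $x$, the polynomial $y^{e+1}-(e+1)b(x)y$ has range $[\mu(x),+\infty)$. The range of $(st-1)^2+s^2$ is $(0,+\infty)$. Thus $\Omega_d$ is the image of the polynomial map
$$
(x,y,s,t)\mapsto\big(x,\ y^{e+1}-(e+1)b(x)y+(st-1)^2+s^2\big),
$$
and $\pp(\Omega_d)\leq d+1$ by Theorem \ref{main}.

The set $\ol\Omega_d\setminus\Omega_d$ is the graph of $\mu$. Let $Z$ be its complex Zariski closure in $\PP^d$. The map $(x,y)\mapsto(x,-e\,b(x)y)$ is birational from the Fermat hypersurface $\{y^e=b(x)\}$ to $Z$. The projective closure of that hypersurface is smooth of degree $e\geq d+1$ in $\PP^d$, so it carries a nonzero holomorphic form of top degree. Hence $Z$ is not uniruled.

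Suppose that $F:\R^d\to\R^d$ is a regular map with image $\Omega_d$. By \cite{h} there is a composition $\pi:Y\to\PP^d$ of blow-ups, with smooth centres defined over $\R$, such that $F\circ\pi$ extends to a morphism $\widetilde F:Y\to\PP^d$. The compact set $\widetilde F(Y(\R))$ contains a dense subset of $\Omega_d$, so it contains $\ol\Omega_d$. The real points of $Y$ over $\R^d$ are mapped into $\Omega_d$. Therefore the graph of $\mu$ lies in the image of the preimage under $\pi$ of the hyperplane at infinity.

Some complex irreducible component of this divisor is then mapped onto $Z$. Each component is birational either to the hyperplane or to the exceptional divisor of a blow-up, so it is ruled of dimension $d-1$. Hence $Z$ is uniruled, a contradiction. Thus $\rr(\Omega_d)\geq d+1$.
\end{proof}

\begin{cor}
Let $d\geq2$. The pairs $(\rr(S),\pp(S))$ attained by semialgebraic sets $S$ of dimension $d$ are exactly
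$$
(d,d),\quad(d,d+1),\quad(d+1,d+1),\quad(d,+\infty),\quad(d+1,+\infty),\quad(+\infty,+\infty).
$$
\end{cor}
\begin{proof}
Theorem \ref{main} and the inequalities $d\leq\rr\leq\pp$ exclude all other pairs. The first pair is attained by $\R^d$, the third by $\Omega_d$ and the last by any disconnected set.

The inverse stereographic projection $\sigma:\R^d\to\R^{d+1}$ is regular, and it has a rational left inverse whose denominator has no zeros on $\sigma(\R^d)$. So $\sigma$ preserves $\rr$. Its image is bounded, whereas nonconstant polynomial maps are unbounded. Hence $\sigma(\R^d)$ and $\sigma(\Omega_d)$ attain the fourth and fifth pairs.

Finally, $\pp(\R^d\setminus\Bb_d)=d+1$ by \cite[\S7]{fu1}, and we claim that $\rr(\R^d\setminus\Bb_d)=d$. By \cite{fg1}, open half-spaces and complements of finite subsets of $\R^d$ are polynomial images of $\R^d$. Let $F:\R^d\to\R^d$ be a polynomial map onto an open half-space $\Pi$. By dimension, some $q\in\Pi$ has a finite fibre. Then $\Pi\setminus\{q\}=F(\R^d\setminus F^{-1}(q))$ is a polynomial image of $\R^d$. An inversion centred at $q$ is a rational map whose denominator has $q$ as its only real zero, and it sends $\Pi\setminus\{q\}$ onto the complement of a closed ball. This proves the claim.
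\end{proof}

The tensors of rank $\leq r$ in $\R^{n_1}\otimes\cdots\otimes\R^{n_l}$ form a set that is in general not closed, so a tensor may have no best approximation of rank $\leq r$ \cite{dsl}. The closure of this set consists, by definition, of the tensors of \emph{border rank} $\leq r$. It too has an exact polynomial parametrization.

\begin{cor}
The set of real tensors of border rank $\leq r$ in $\R^{n_1}\otimes\cdots\otimes\R^{n_l}$ is the image of a polynomial map $F$ on $\R^n$, where $n=r(n_1+\cdots+n_l-l+1)+1$. In particular, for every tensor $t$ the polynomial $\|F(x)-t\|^2$ attains its infimum on $\R^n$, and this infimum is the squared distance from $t$ to the tensors of rank $\leq r$.
\end{cor}
\begin{proof}
The tensors of rank $\leq r$ form the image of the polynomial map $(v_{ij})\mapsto\sum_{i=1}^rv_{i1}\otimes\cdots\otimes v_{il}$. This image has dimension $\leq n-1$, because the tensors of rank $\leq1$ form a set of dimension $n_1+\cdots+n_l-l+1$. Apply Theorem \ref{main} to its closure, adding dummy variables if necessary. The last assertion holds because the image of $F$ is closed.
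\end{proof}

\end{document}
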